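\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\gf}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Formal unobstructedness of algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

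\begin{abstract}
We prove the conjecture of Green and Griffiths that spaces of algebraic cycles in characteristic zero are formally unobstructed, in its geometric form, where arcs of cycles are differences of flat families of subschemes. The main tool is a criterion for extending flat families over an Artin ring from generic points. We also show that the version with nodal curves asked for by Ng is false, and so is the version over general Artin rings.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a conjecture of Green and Griffiths \cite[pp.~187--190]{GG}: any tangent vector to the space $Z^p(X)$ of cycles of codimension $p$ on a smooth projective variety $X$ of characteristic zero is tangent to a formal arc. The analogous statement for Hilbert schemes fails already for smooth space curves \cite{Mum}. A cycle $Z$, however, can be rewritten as $(Z+W)-W$, and the expectation is that a suitable $W$ removes any given obstruction. For divisors this was proved by Ng \cite{Ng}: if $W$ is ample enough, then $Z+W$ is semiregular. We prove it in every codimension.

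The closest earlier work is that of Yang, who reformulated the conjecture in terms of Milnor K-theoretic cycles and proved the reformulation \cite[Theorem~3.11]{Y1}. These cycles are cocycles in a Gersten complex. It remained unknown whether they come from deformations of subschemes, and the introductions of \cite{Y3,Y4} point to this as the difference between the K-theoretic question and the geometric one. Those two papers carry out the addition of components for Koszul complexes at generic points. Our task is to construct actual closed subschemes, flat over the base.

\subsection{Cycles over Artin rings}\label{defsec}
Some care is needed to state the conjecture, since $Z^p(X)$ is not a scheme and the usual cycles on $X_A=X\times\Spec(A)$ ignore nilpotents. Let $A$ be an Artin ring. By a {\em family} over $A$ we mean a closed subscheme of $X_A$ which is flat over $A$. A family $Z$ of codimension at least $p$ has a {\em cycle}
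$$[Z]=\big([\cO_{Z,\eta}]\big)_\eta\in\bigoplus_{\eta\in X^{(p)}}K_0(X_A\on\eta).$$
Here $X^{(p)}$ is the set of points of codimension $p$, and $K_0(X_A\on\eta)$ is the Grothendieck group of perfect complexes over $\cO_{X,\eta}\otimes A$ with cohomology of finite length. Let $Z^p(X)(A)$ be the subgroup generated by the cycles of families. This is a functor of $A$, and its value on the ground field $k$ is the usual group of cycles. Set $A_m=k[t]/(t^{m+1})$ and $X_m=X_{A_m}$. A {\em formal arc} is an element of $\varprojlim_m Z^p(X)(A_m)$.

The tangent space is defined in terms of absolute differentials $\Omega^i=\Omega^i_{X/\bQ}$, as the kernel of a differential of the Cousin complex:
$$TZ^p(X)=\Ker\Big(\bigoplus_{\eta\in X^{(p)}}H^p_\eta(\Omega^{p-1})\to\bigoplus_{x\in X^{(p+1)}}H^{p+1}_x(\Omega^{p-1})\Big).$$
See \cite{GG} for divisors and zero-cycles, and \cite{DHY,Y1} in general. There is a tangent map $\tau\colon Z^p(X)(A_1)\to TZ^p(X)$, which we recall in \S\ref{tansec}. If a family is given at $\eta$ by the ideal $(f_1+tg,f_2,\dots,f_p)$, then the $\eta$-component of its tangent is the generalized fraction
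\begin{equation}\label{koszul}
\gf{g\,df_2\wedge\dots\wedge df_p}{f_1,\dots,f_p}.
\end{equation}

\subsection{Main results}
Our first result is the conjecture itself.

\begin{theor}\label{arcth}
Any $v\in TZ^p(X)$ is tangent to a formal arc $(z_m)$, that is, $\tau(z_1)=v$. Moreover, the arc can be chosen so that $z_0=0$ and each $z_m$ has the form $[Y]-[W_{A_m}]$, where $Y$ is a family over $A_m$, $W$ is a closed subscheme of $X$, and all their points of codimension $p$ lie in the support of $v$.
\end{theor}

The subschemes $Y$ and $W$ depend on $m$. One cannot ask for an algebraic arc, as Green and Griffiths observed. The second result says that obstructions are eliminated by adding stationary components. It is a statement about Hilbert schemes, and does not depend on any definition of families of cycles. The following is a special case of Theorem~\ref{addth}.

\begin{theor}\label{addth0}
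Let $Z$ be a family over $A_m$ whose closed fiber is reduced of pure codimension $p$, and let $n>m$. Then there exist a closed subscheme $W\subset X$ of pure codimension $p$, having no common component with $Z$, and a family $Y$ over $A_n$, such that $Y\cap X_m$ coincides with $Z\cup W_{A_m}$ outside of a closed subset of codimension at least $p+1$.
\end{theor}

Two natural strengthenings suggest themselves. The first is a question of Ng \cite[\S1.5]{Ng}, reproduced in \cite[Question~1.2]{Y3}. Given a smooth curve $C$ on a threefold and a normal vector field $v$, is there a nodal curve $C\cup D$ with a normal field extending $v$, such that the resulting first order deformations of $C\cup D$ and of $D$ both extend to the second order? A K-theoretic reformulation of this question is answered affirmatively in \cite{Y3}. The second is to replace $A_n\to A_m$ by an arbitrary surjection of Artin rings. Both fail in the presence of a regular three-form, see Theorems~\ref{ngth} and~\ref{artinth}.

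\begin{theor}\label{counterth}
(i) Ng's question has a negative answer for a line on a suitable smooth quintic threefold.

(ii) If $X$ is a smooth quintic threefold over $\overline\bQ$, then there is a surjection of Artin rings $A'\to A$ such that $Z^2(X)(A')\to Z^2(X)(A)$ is not surjective.
\end{theor}

The example in (i) also shows that the exceptional subset in Theorem~\ref{addth0} cannot be removed.

\subsection{Outline of the paper}
In Section~\ref{flatsec} we show that flat families prescribed at finitely many points of codimension $p$ come from a closed flat family if and only if their classes come from a perfect complex. The proof combines the extension theorem of Thomason--Trobaugh, the method of shortening complexes used by Foxby and Roberts--Srinivas (see \cite{FH,RS}), and a global variant of Smoke's reduction to cyclic modules \cite{Sm}. Our variant changes a sheaf only in higher codimension.

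In Section~\ref{Ksec} we describe the classes in $K_0(X_m)$, with supports, that lift to all orders. As in \cite{BEK,DHY,Y1}, the input is Goodwillie's theorem. The main theorems are deduced in Section~\ref{mainsec}, and Section~\ref{compsec} contains the counterexamples.

\subsection{Conventions}
Throughout, $k$ is a field of characteristic zero, $X$ is a smooth projective $k$-variety with a very ample sheaf $\cO(1)$, and $1\le p\le\dim(X)$. An Artin ring is a finite local $k$-algebra $A$ with residue field $k$, and $\fm_A$ is its maximal ideal. We identify the topological spaces of $X$ and $X_A$. An object on $X_A$ is {\em constant} if it is pulled back from $X$. A {\em form} is a section of $\cO_X(d)$ with $d>0$, and $c$ forms are a {\em regular sequence} if their common zero locus has codimension at least $c$. The empty scheme has pure codimension $p$. Differentials, Hochschild homology and cyclic homology are taken over $\bQ$, and K-theory is non-connective.

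\section{Extension of flat families}\label{flatsec}
In this section $A$ is an arbitrary Artin ring, and flatness always refers to $A$.

\subsection{Germs}

\subsubsection{Flat sheaves}
We will use the following standard fact repeatedly.

\begin{lem}\label{flatlem}
A coherent sheaf on $X_A$, or on a localization of $X_A$, is flat if and only if it is perfect. In particular, if two terms of a short exact sequence are flat, then so is the third.
\end{lem}
\begin{proof}
High syzygies of a flat sheaf are flat and have a locally free closed fiber, hence they are locally free. Conversely, flat $A$-modules are free, so the stalks of a perfect sheaf have finite projective dimension over $A$. The differentials of a minimal free resolution over $A$ kill the socle, hence a finite minimal resolution has length zero.
\end{proof}

\subsubsection{Classes of germs}
Let $\eta\in X^{(p)}$ and $R=\cO_{X,\eta}$. A {\em germ} at $\eta$ is a flat closed subscheme of $\Spec(R\otimes A)$ of finite length, possibly empty. We denote by $e_\eta\in K_0(X_A\on\eta)$ the class of $k(\eta)\otimes A$. A constant module whose closed fiber has length $c$ has class $ce_\eta$.

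\begin{lem}\label{germlem}
Any element of $K_0(X_A\on\eta)$ has the form $[\cO_Z]-ce_\eta$, where $Z$ is a germ and $c\ge0$.
\end{lem}
\begin{proof}
For a Cohen--Macaulay local ring, such as $R\otimes A$, the Grothendieck group of perfect complexes supported at the closed point is generated by modules of finite length and finite projective dimension \cite[Proposition~2]{RS}. Such a module $M$ is a quotient of $(R/\fq\otimes A)^r$ for a parameter ideal $\fq=(x_1,\dots,x_p)$ of $R$ and some $r\ge1$. If $M'$ is the kernel, then $-[M]=[M']-ce_\eta$ with $c\ge0$. Taking direct sums, we are reduced to the class of a single flat module $M$.

If $p=1$, then $M$ is the cokernel of a square matrix $\phi$, and $[M]$ is the boundary of the class of $\phi$ in $K_1(k(X)\otimes A)=(k(X)\otimes A)^\times$. Thus $[M]$ is the class of the germ $\det(\phi)=0$.

If $p\ge2$, we use Smoke's argument. Set $\fb_i=(x_1,x_2)^i+(x_3,\dots,x_p)$. Since $\fb_{r-1}/\fb_r\cong(R/\fq)^r$, there is a surjection $\fb_{r-1}\otimes A\to M$. Its kernel is an ideal of $R\otimes A$, and the corresponding quotient ring is an extension of the constant module $R/\fb_{r-1}\otimes A$ by $M$. This is the required germ.
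\end{proof}

\subsection{The extension theorem}
The schematic closure of a germ need not be flat. The next theorem tells when this can be repaired in higher codimension.

\begin{theor}\label{extth}
Let $Z_\eta$, $\eta\in X^{(p)}$, be germs, almost all of them empty. The following conditions are equivalent:

(i) There is a family of codimension at least $p$ whose germ at each $\eta$ is $Z_\eta$.

(ii) There is a perfect complex $P$ on $X_A$, supported in codimension at least $p$, such that $[P_\eta]=[\cO_{Z_\eta}]$ in $K_0(X_A\on\eta)$ for each $\eta$.
\end{theor}
\begin{proof}
By Lemma~\ref{flatlem}, (i) implies (ii). Assume (ii), write $\cO=\cO_{X_A}$, and let $\overline Z\subset X_A$ be the schematic closure of the germs.

Step 1. {\it From classes to complexes.} Choose a regular sequence of forms $F_1,\dots,F_p$ whose zero set $V$ contains $\overline Z$ and the support of $P$. The affine sets $U=\{f\ne0\}$, where $f$ is a form vanishing at no generic point of $V$, are cofinal among the neighborhoods of these generic points. Hence we can choose $f$ so that $\cO_{\overline Z}|_U$ has projective dimension at most $p$ and, by continuity of K-theory, has the same class as $P|_U$ in $K_0(U_A\on V\cap U)$.

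By \cite[Proposition~5.2.2]{TT}, a perfect complex on $U_A$ supported on $V\cap U$ extends to a perfect complex on $X_A$ supported on $V$ as soon as its class extends to $K_0(X_A\on V)$. So we may assume that $P|_U\cong\cO_{\overline Z}|_U$.

Set $B=V\setminus U$. If $B$ is empty, then $\overline Z$ is flat and we are done. Otherwise $B$ has codimension $p+1$. Let $I_N=(f^N,F_1^N,\dots,F_p^N)\subset\cO$. The sheaf $\cO/I_N$ is constant and has a Koszul resolution of length $p+1$.

Step 2. {\it From complexes to sheaves.} Let $Q$ be a perfect complex supported on $V$ whose top cohomology sheaf $\cH^j(Q)$ is supported on $B$. We claim that there is a morphism
$$(\cO/I_N)(-l)^r[-j]\to Q$$
which is surjective on $\cH^j$. Indeed, for large $l$ the group $H^j(X,Q(l))$ equals $H^0(X,\cH^j(Q)(l))$ and generates $\cH^j(Q)(l)$. Since $U$ is affine,
$$H^j(X\setminus B,Q(l))=H^j(U,Q(l))=0.$$
Therefore all these sections come from $H^j_B(X,Q(l))=\varinjlim_N\Hom(\cO/I_N,Q(l)[j])$, and the claim follows. The cone of this morphism is perfect, agrees with $Q$ off $B$, and has no cohomology in degrees $\ge j$.

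The sheaves $\cH^j(P^\vee)$ with $j>p$ are supported on $B$. Applying the above operation to $P^\vee$ finitely many times and dualizing back, we achieve that they vanish for $j>p+1$. Equivalently, $P$ has Tor-amplitude in degrees $\ge-p-1$. Next apply the operation to $P$ until $\cH^j(P)=0$ for all $j\ge1$. This preserves the lower bound on the amplitude, because $(\cO/I_N)[1-j]$ satisfies that bound when $j\ge1$.

Now $P$ has Tor-amplitude in $[-p-1,0]$. The negative cohomology of $P\otimes^L_Ak$ is supported on $B$, since $\overline Z$ is flat over $U$. At a generic point of its support this cohomology has finite length, while the local ring of $X$ has depth at least $p+1$. So it vanishes by the acyclicity lemma of Peskine--Szpiro. Filtering $A$ by ideals we see that $P$ is a sheaf $M$. It is flat and supported on $V$, and $M|_U=\cO_{\overline Z}|_U$.

Step 3. {\it Making the sheaf cyclic modulo torsion.} Let $i\colon U\to X$ be the inclusion. The sheaf $i_*(\cO_{\overline Z}|_U)$ contains $\cO_{\overline Z}$ and receives a map from $M$. Replace $M$ by $M(-a\deg f)$ and multiply the identification over $U$ by $f^a$. For large $a$ the image of $M$ is then contained in $\cO_{\overline Z}$.

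The section $1\in H^0(X\setminus B,M)=\varinjlim_N\Hom(I_N,M)$ is given by a map $I_N\to M$. Its pushout with the inclusion $I_N\subset\cO$ is an extension
$$0\to M\to M'\to\cO/I_N\to0.$$
Thus $M'$ is flat, agrees with $M$ off $B$, and has a global section $s$ equal to $1$ over $U$. The image of $M'$ in $i_*(\cO_{\overline Z}|_U)$ is precisely $\cO_{\overline Z}$. Hence $M'=\cO s+T$, where $T$ is the kernel of this map, a coherent sheaf supported on $B$.

Step 4. {\it From sheaves to subschemes.} Replacing the forms $F_i$ by powers, we can assume that they kill $M'$. Choose a power $x$ of $f$ and a power $y$ of $F_1$, of the same degree $d$, such that $xT=0$. Choose a surjection $\cO(-ed)^r\to T$ with $e\ge0$ and $r\ge1$, set $b=r+e$, and consider the constant ideals
$$\fc=(F_2,\dots,F_p),\qquad\fb=\fc+(x^r)+(x^iy^{b-i}:0\le i<r),\qquad\fa=\fc+y\fb.$$
We claim that the $r+1$ displayed monomials induce an isomorphism
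\begin{equation}\label{stair}
\big(\cO/(\fc,y)\big)(-rd)\ \oplus\ \big(\cO/(\fc,x,y)\big)(-bd)^r\ \cong\ \fb/\fa.
\end{equation}
At a point of $B$ the elements $x,y,F_2,\dots,F_p$ define a flat map from $X$ to an affine space, so it suffices to check this in $k[x,y]$. There the monomials that lie in $\fb$ but not in $\fa$ are the $x^j$ with $j\ge r$ and the $x^iy^{b-i}$ with $i<r$. Modulo $\fa$ all of them are killed by $y$, and those of the second kind are also killed by $x$. This proves (\ref{stair}) along $B$. Off $V$ both sides vanish, and on $V\setminus B$ we have $\fb=\cO$ and $\fa=(\fc,y)$, with $x$ invertible.

Mapping the first summand by $s$ and the second onto $T(-rd)$, we obtain a surjection $\fb\to M'(-rd)$. Its kernel is the ideal of a closed subscheme $Z\subset X_A$, and there is an exact sequence
$$0\to M'(-rd)\to\cO_Z\to\cO/\fb\to0.$$
Hence $Z$ is flat. The sheaf $\cO/\fb$ is supported on $B$, so off $B$ the ideal of $Z$ is the annihilator of $M'$. Thus $Z$ coincides with $\overline Z$ off $B$, and has the prescribed germs.
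\end{proof}

\begin{cor}\label{extcor}
Let $V\subset X$ be closed of codimension at least $p$, and let $\alpha\in K_0(X_A\on V)$. Then $(\alpha_\eta)_{\eta\in X^{(p)}}=[Y]-[W_A]$ for a family $Y$ and a closed subscheme $W\subset X$, both of codimension at least $p$, whose points of codimension $p$ lie in $V$.
\end{cor}
\begin{proof}
By Lemma~\ref{germlem}, $\alpha_\eta=[\cO_{Y_\eta}]-c_\eta e_\eta$, where we take $Y_\eta$ empty and $c_\eta=0$ for $\eta\notin V$. Choose $W$ with multiplicity $c_\eta$ at each $\eta$, and apply Theorem~\ref{extth} to a complex representing $\alpha+[\cO_W\otimes A]$.
\end{proof}

\section{K-theory of trivial thickenings}\label{Ksec}

\subsection{Liftable classes}\label{liftsec}
Let $S$ be either $X$ or the spectrum of one of its local rings, and let $V\subset S$ be closed.

\subsubsection{Goodwillie's theorem}
If $I$ is a nilpotent ideal of a $\bQ$-algebra $R$, then there is a natural equivalence $K(R,I)\simeq HC(R,I)[1]$, and its composition with Connes' operator $B$ is the Dennis trace; see \cite{Go,CW}. By Zariski descent \cite{TT,We} this extends to schemes and to theories with supports. Thus
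\begin{equation}\label{good}
K_0(S_A\on V)=K_0(S\on V)\oplus\widetilde{HC}_{-1}(S_A\on V),
\end{equation}
where the tilde denotes the kernel of restriction to $S$. For $a\in\fm_A$ and $\beta\in HH_{-1}(S\on V)$ we denote by $\langle\beta,a\rangle\in K_0(S_A\on V)$ the image of $a\beta$ under the map from Hochschild to cyclic homology. It is natural in $A$ and compatible with localization and with enlarging $V$.

The theorem of Hochschild--Kostant--Rosenberg gives
\begin{equation}\label{hkr}
HH_{-1}(S\on V)=\bigoplus_{i\ge0}H^{i+1}_V(S,\Omega^i).
\end{equation}
The sheaves $\Omega^i$ are locally free, possibly of infinite rank. So for $\eta\in X^{(p)}$ only one summand survives, and $HH_{-1}(X\on\eta)$ equals $H_\eta:=H^p_\eta(\Omega^{p-1})$. For the same reason the Cousin complex of $\Omega^{p-1}$ is a flasque resolution. Hence, if $V\subset X$ has codimension at least $p$, the summand $H^p_V(X,\Omega^{p-1})$ consists of the elements of $TZ^p(X)$ supported on $V$.

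\subsubsection{The grading}
The degree in $t$ grades the cyclic complex of $S_m=S_{A_m}$. Via (\ref{good}) we obtain a grading $K_0(S_m\on V)=\bigoplus_{j\ge0}K_0(S_m\on V)_j$, whose degree zero part consists of the constant classes. It is compatible with localization and with restriction along $S_m\subset S_n$, and the substitution $t\mapsto2t$ acts in degree $j$ as multiplication by $2^j$.

\begin{lem}\label{gradelem}
(i) For $1\le j\le m$ the map $\beta\mapsto\langle\beta,t^j\rangle$ is an isomorphism from $HH_{-1}(S\on V)$ onto $K_0(S_m\on V)_j$.

(ii) If a class in $K_0(S_m\on V)$ lifts to $K_0(S_n\on V)$ for every $n>m$, then its components of degree greater than $m$ vanish.
\end{lem}
\begin{proof}
Let $R$ be a $\bQ$-algebra with Hochschild mixed complex $C(R)$. In degree $j\le m$ the complexes $C(R[t]/(t^{m+1}))$ and $C(R[t])$ coincide. By the K\"unneth formula \cite[\S4.3]{Lo}, their cyclic homology in this degree is that of the tensor product of $C(R)$ with the mixed complex $\bQ t^j\oplus\bQ t^{j-1}dt$. The latter is free on $t^j$ over $\bQ[B]/(B^2)$, because $B(t^j)=jt^{j-1}dt$. Therefore multiplication by $t^j$ is a natural quasi-isomorphism from $C(R)$ to the degree $j$ part of the cyclic complex. Sheafifying and taking cohomology with supports, we get (i).

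If $j>m$, apply (i) to a lift of the class to $S_j$. Its component of degree $j$ has the form $\langle\beta,t^j\rangle$, and this restricts to zero on $S_m$ since $t^j=0$ in $A_m$.
\end{proof}

\subsection{The tangent map}\label{tansec}
Fix $\eta\in X^{(p)}$ and let $R=\cO_{X,\eta}$. We have to compare the above description with formula (\ref{koszul}). The key point is that complete intersections already move in all directions. The corresponding question for Milnor K-groups was raised in \cite[\S2.1]{Y1}.

\begin{lem}\label{genlem}
The group $H_\eta$ is generated by the fractions (\ref{koszul}), where $f_1,\dots,f_p$ is a system of parameters of $R$ and $g\in R$.
\end{lem}
\begin{proof}
This is clear for $p=1$, so let $p\ge2$. The subgroup $H'$ generated by these fractions is an $R$-submodule. Take a system of parameters $x_1,\dots,x_p$, elements $c_2,\dots,c_p\in R$ and numbers $\lambda_2,\dots,\lambda_p\in\bQ$. Set $f_1=x_1^p$, and for $j\ge2$ set
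$$f_j=x_j-\lambda_jc_jx_1,\qquad q_j=\sum_{l=0}^{p-1}x_j^{p-1-l}(\lambda_jc_jx_1)^l.$$
Since $x_j^p=q_jf_j+(\lambda_jc_j)^pf_1$, the transformation law for fractions gives
$$\gf{df_2\wedge\dots\wedge df_p}{f_1,\dots,f_p}=\gf{q_2df_2\wedge\dots\wedge q_pdf_p}{x_1^p,\dots,x_p^p}.$$
The right side is a polynomial in the $\lambda_j$ with values in $H'$, so its coefficients lie in $H'$. The coefficient of $\lambda_2\cdots\lambda_p$ has numerator $\theta_2(c_2)\wedge\dots\wedge\theta_p(c_p)$, where
$$\theta_j(c)=x_j^{p-2}\big(cx_1dx_j-x_jd(cx_1)\big).$$
Observe that $c\,\theta_j(1)-\theta_j(c)=x_1x_j^{p-1}dc$. As the $c_j$ are arbitrary and $H'$ is a module, $H'$ contains
$$\gf{x_1^{p-1}x_2^{p-1}\cdots x_p^{p-1}\,dc_2\wedge\dots\wedge dc_p}{x_1^p,\dots,x_p^p}=\gf{dc_2\wedge\dots\wedge dc_p}{x_1,\dots,x_p}.$$
These elements generate the $R$-module $H_\eta$.
\end{proof}

\begin{prop}\label{tanprop}
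There is a unique homomorphism $\tau\colon K_0(X_1\on\eta)\to H_\eta$ which is multiplied by $2$ under the substitution $t\mapsto2t$ and takes the class of each germ $(f_1+tg,f_2,\dots,f_p)$ to the fraction (\ref{koszul}). It satisfies $\tau\langle\beta,t\rangle=\pm\beta$, with a sign depending only on $p$.
\end{prop}
\begin{proof}
Consider the composition
$$K_0(X_1\on\eta)\to HH_0(X_1\on\eta)\to H^p_\eta(\Omega^p_{X_1})\to H_\eta.$$
The first map is the Dennis trace, the second is induced by $a_0\otimes\dots\otimes a_p\mapsto\frac1{p!}a_0\,da_1\wedge\dots\wedge da_p$, and the third takes the coefficient of $dt$ at $t=0$. The required homogeneity is clear.

The trace and the projection to forms are multiplicative and commute with boundary maps. The Koszul complex of a single element $h$ represents the boundary of the class of $h$ in $K_1$, and the trace of the latter is $dh/h$. Hence the Koszul complex of $h_1,\dots,h_p$ is sent to
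$$\pm\gf{dh_1\wedge\dots\wedge dh_p}{h_1,\dots,h_p}\in H^p_\eta(\Omega^p_{X_1}).$$
After adjusting the sign this gives (\ref{koszul}). The trace of $\langle\beta,t\rangle$ is $B(t\beta)$, and the projection takes $B$ to $d$. So $\tau\langle\beta,t\rangle=\pm\beta$.

It remains to prove uniqueness. By homogeneity, any map as in the statement vanishes in degrees $j\ne1$. The map we have constructed is bijective in degree one by Lemma~\ref{gradelem}(i). So Lemma~\ref{genlem} implies that the degree one part is generated by the degree one components of the germs $(f_1+tg,f_2,\dots,f_p)$, and on these the values are prescribed.
\end{proof}

\begin{rem}
In \cite{GG,Y2} the tangent of a family is defined by means of the Newton classes of Ang\'eniol and Lejeune-Jalabert \cite{ALJ}. That map is additive and has the two properties in the proposition, so it coincides with $\tau$. The composition in the proof is also defined for classes on $X_1$ with closed supports, hence $\tau$ takes $Z^p(X)(A_1)$ to $TZ^p(X)$.
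\end{rem}

\section{Unobstructedness}\label{mainsec}

\subsection{Formal arcs}

\begin{proof}[Proof of Theorem~\ref{arcth}]
Let $V$ be the support of $v$. Then $v\in H^p_V(X,\Omega^{p-1})$, and by (\ref{hkr}) we can view it as an element of $HH_{-1}(X\on V)$. The classes $\pm\langle v,t\rangle\in K_0(X_m\on V)$, with the sign of Proposition~\ref{tanprop}, are compatible as $m$ varies and vanish for $m=0$. Let $z_m$ be the collection of their localizations at the points of $X^{(p)}$. By Corollary~\ref{extcor}, $z_m$ lies in $Z^p(X)(A_m)$ and has the asserted form. By Proposition~\ref{tanprop}, $\tau(z_1)=v$.
\end{proof}

\subsection{Adding components}
To keep a given family unchanged at its generic points we need a moving lemma.

\begin{lem}\label{movelem}
Let $\Sigma\subset X^{(p)}$ be a finite set and let $\sigma_\eta\in H_\eta$ for $\eta\in\Sigma$. Then there is $\beta\in TZ^p(X)$ such that $\beta_\eta=\sigma_\eta$ for all $\eta\in\Sigma$.
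\end{lem}
\begin{proof}
Choose a regular sequence of forms $F_1,\dots,F_p$ that vanish on $\Sigma$ and kill all $\sigma_\eta$. Let $V$ be their zero set and $E=\Omega^{p-1}(\sum\deg F_i)$. Then each $\sigma_\eta$ is a fraction with denominators $F_1,\dots,F_p$ and numerator in $E_\eta/(F_1,\dots,F_p)$. By the Chinese remainder theorem, the numerators come from a single section $\omega$ of $E$ over a set $\{f\ne0\}$, where $f$ is a form vanishing at no generic point of $V$. For large $a$ the section $f^a\omega$ extends to $X$.

Each component of $F_2=\dots=F_p=0$ is projective of positive dimension, and hence contains a component of $V$. Therefore $f^aF_1,F_2,\dots,F_p$ is again a regular sequence. If $V'$ is its zero set, then
$$\beta=\gf{f^a\omega}{f^aF_1,F_2,\dots,F_p}\in H^p_{V'}(X,\Omega^{p-1})$$
is as required.
\end{proof}

We say that a family $Z$ of codimension at least $p$ over $A_m$ is {\em generically unobstructed} if each of its germs extends to a compatible system of germs over all $A_n$, $n\ge m$. This holds if the closed fiber is a local complete intersection at the points of codimension $p$, for example, if it is reduced: one just lifts the equations. It holds automatically for $p\le2$, by the Hilbert--Burch theorem.

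\begin{theor}\label{addth}
Let $Z$ be a generically unobstructed family of codimension at least $p$ over $A_m$, and let $n>m$. Then there exist a closed subscheme $W\subset X$ of pure codimension $p$, with no generic point in $Z$, and a family $Y$ over $A_n$, such that $Y\cap X_m$ coincides with $Z\cup W_{A_m}$ outside of a closed subset of codimension at least $p+1$.
\end{theor}
\begin{proof}
Let $Z_0$ be the closed fiber of $Z$ and $\Sigma=Z\cap X^{(p)}$. By Lemma~\ref{gradelem}(i), for $1\le j\le m$ the degree $j$ component of $[\cO_Z]\in K_0(X_m\on Z)$ has the form $\langle\beta_j,t^j\rangle$ with $\beta_j\in HH_{-1}(X\on Z)$.

For $\eta\in\Sigma$ choose a germ $Y_\eta$ over $A_n$ that lifts $Z_\eta$ and lifts further to all orders. By Lemma~\ref{gradelem},
$$[\cO_{Y_\eta}]=[\cO_{Z_0,\eta}\otimes A_n]+\sum_{j=1}^n\langle\sigma_{j,\eta},t^j\rangle$$
for unique $\sigma_{j,\eta}\in H_\eta$. Restricting to $A_m$ we see that $\sigma_{j,\eta}=(\beta_j)_\eta$ for $j\le m$. For $m<j\le n$ use Lemma~\ref{movelem} to choose $\beta_j\in TZ^p(X)$ with $(\beta_j)_\eta=\sigma_{j,\eta}$ for all $\eta\in\Sigma$. Let $V$ be the union of $Z$ and the supports of these elements, and set
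$$\alpha=[\cO_{Z_0}\otimes A_n]+\sum_{j=1}^n\langle\beta_j,t^j\rangle\in K_0(X_n\on V).$$
Then $\alpha_\eta=[\cO_{Y_\eta}]$ for $\eta\in\Sigma$.

Let $\Sigma'$ be the set of the remaining points of codimension $p$ of $V$. At $\eta\in\Sigma'$ only the terms with $j>m$ contribute, so $\alpha_\eta$ is the base change of a class over the subring $A''=k+t^{m+1}A_n$ of $A_n$. Apply Lemma~\ref{germlem} over $A''$ and change the base to $A_n$. This gives
$$\alpha_\eta=[\cO_{Y_\eta}]-c_\eta e_\eta,$$
where the germ $Y_\eta$ is defined over $A''$. The composition $A''\to A_n\to A_m$ factors through $k$, hence the restriction of $Y_\eta$ to $A_m$ is constant. Its closed fiber $W_\eta$ has length $c_\eta$, since $\alpha_\eta$ vanishes on the closed fiber.

Let $W\subset X$ be the schematic closure of the $W_\eta$ with $\eta\in\Sigma'$. The class $\alpha+[\cO_W\otimes A_n]$ localizes to $[\cO_{Y_\eta}]$ at each $\eta\in\Sigma\cup\Sigma'$, and to zero at all other points of $X^{(p)}$. By Theorem~\ref{extth} there is a family $Y$ over $A_n$ with precisely these germs. The subschemes $Y\cap X_m$ and $Z\cup W_{A_m}$ then agree at all points of codimension at most $p$, which proves the theorem.
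\end{proof}

\section{Complements}\label{compsec}
In this section $X$ is a threefold and $p=2$. We prove the two parts of Theorem~\ref{counterth}. Both obstructions are algebraic counterparts of the potential whose critical locus describes deformations of curves on a Calabi--Yau threefold, see Clemens \cite{Cl}, though we will not use that description.

\subsection{Nodal curves}
In the proof of Theorem~\ref{addth} we discarded the components of $[\cO_Z]$ of degree greater than $m$. They vanish at the generic points, but they need not vanish globally. For $m=1$ this difficulty can be seen by elementary means.

\subsubsection{A cubic invariant}
A flat coherent sheaf $M$ on $X_1$ with closed fiber $M_0$ is an extension of $\cO_X$-modules $0\to M_0\to M\to M_0\to0$. Let $\theta_M\in\Ext^1_X(M_0,M_0)$ be its class. Recall that the Yoneda square $\theta_M^2$ is the obstruction to lifting $M$ to a flat sheaf on $X_2$. Using the trace map \cite[\S10.1]{HL} we set
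$$\kappa(M)=\tr(\theta_M^3)\in H^3(X,\cO_X).$$
Thus $\kappa(M)=0$ whenever $M$ lifts to $X_2$.

\begin{lem}\label{kappalem}
The invariant $\kappa$ is additive in short exact sequences of flat sheaves.
\end{lem}
\begin{proof}
For a vector bundle $E$ the class $\theta_E$ is represented by the \v Cech cocycle $s_b-s_a$, where the $s_a$ are local $\cO_X$-linear splittings of $E\to E_0$. In a short exact sequence of bundles the splittings can be chosen compatibly. The cocycle is then block triangular, so $\kappa$ is additive on bundles and defines a homomorphism on $K_0(X_1)$.

It remains to check that $\kappa(M)=\sum(-1)^i\kappa(E^i)$ for a finite locally free resolution $E^\bullet$ of $M$. Choose local splittings $s_a$ term by term. In the \v Cech complex of $\mathcal Hom^\bullet(E_0^\bullet,E_0^\bullet)$ the class $\theta_M$ is the sum of the cochain $s_b-s_a$, of internal degree zero, and the cochain $\pm(ds_a-s_ad)$, of internal degree one. The trace vanishes in non-zero internal degrees, so only the cube of the first cochain contributes.
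\end{proof}

\subsubsection{The example}
Let $X\subset\mathbb P^4$ be the quintic
$$x_0^4x_2+x_0^3x_1x_3+x_1^4x_4+x_0^2x_1x_2^2+G=0,$$
where $G$ is a general quintic in the ideal $(x_2,x_3,x_4)^3$. It contains the line $L$ given by $x_2=x_3=x_4=0$. It is smooth along $L$ since $x_0^4$ and $x_1^4$ have no common zero there, and it is smooth elsewhere by Bertini's theorem. Let $L_1\subset X_1$ be the family $x_2=tx_1$, $x_3=-tx_0$, $x_4=0$.

\begin{lem}\label{linelem}
One has $\kappa(\cO_{L_1})\ne0$.
\end{lem}
\begin{proof}
A normal vector field of $L$ in $X$ is a triple of linear forms $\ell_2,\ell_3,\ell_4$ in $x_0,x_1$ such that $x_0^4\ell_2+x_0^3x_1\ell_3+x_1^4\ell_4=0$. The only solutions are the multiples of $(x_1,-x_0,0)$. As $H^1(\cO_L)=0$, it follows that $\Ext^1_X(\cO_L,\cO_L)$ is one-dimensional.

An extension of $L_1$ to the second order would give linear forms satisfying
$$x_0^4\ell_2+x_0^3x_1\ell_3+x_1^4\ell_4+x_0^2x_1^3=0,$$
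which is impossible because $x_0^2x_1^3\notin(x_0^3,x_1^4)$. The sheaf $\cO_{L_1}$ does not lift either. Indeed, its section $1$ would lift since $H^1(\cO_L)=0$, and would generate the lifted sheaf.

Thus $\theta=\theta_{\cO_{L_1}}$ satisfies $\theta^2\ne0$, and so it spans $\Ext^1_X(\cO_L,\cO_L)$. Since $\omega_X$ is trivial, the trace pairing $\Ext^2\times\Ext^1\to H^3(\cO_X)$ is perfect by Serre duality. Hence $\tr(\theta^3)\ne0$.
\end{proof}

\begin{theor}\label{ngth}
Let $X$ and $L_1$ be as above, and let $D_1$ be a family over $A_1$ which does not contain $L$. Then $D_1$ and the schematic union $L_1\cup D_1$ cannot both be restrictions of families over $A_2$. In particular, Ng's question has a negative answer.
\end{theor}
\begin{proof}
Assume that they both are, and set $T=L_1\cap D_1$. There is an exact sequence
$$0\to\cO_{L_1\cup D_1}\to\cO_{L_1}\oplus\cO_{D_1}\to\cO_T\to0,$$
so $T$ is flat by Lemma~\ref{flatlem}. A finite flat subscheme of the smooth relative curve $L_1$ is a Cartier divisor. Hence $T$ is a finite local complete intersection in $X_1$, and it lifts to $X_2$. Thus $\kappa$ vanishes on the structure sheaves of $L_1\cup D_1$, $D_1$ and $T$. By Lemma~\ref{kappalem} it vanishes on $\cO_{L_1}$, contrary to Lemma~\ref{linelem}.

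In Ng's question one is given first order deformations $D_1$ of $D$ and $\widetilde C_1$ of $L\cup D$, such that $\widetilde C_1$ agrees with $L_1\cup D_1$ away from the nodes. A family with reduced closed fiber has no embedded points, so both subschemes are the closures of their common germs. Hence $\widetilde C_1=L_1\cup D_1$, and the first assertion applies.
\end{proof}

\subsection{Other Artin rings}
We now assume that $k$ is algebraic over $\bQ$, so that absolute differentials coincide with differentials over $k$. We will exploit the failure of the Poincar\'e lemma for singular spaces, which goes back to Reiffen \cite{Re}. Set $N_A=\Ker(d\colon\fm_A\to\Omega^1_A)$.

\subsubsection{An Abel--Jacobi invariant}
For a closed $V\subset X$, Zariski cohomology with supports in $V$ vanishes above degree three. Therefore the projection to differential forms gives
$$HC_{-3}(X_A\on V)=H^3_V(\cO_{X_A}),\qquad HH_{-2}(X_A\on V)=H^2_V(\cO_{X_A})\oplus H^3_V(\Omega^1_{X_A}),$$
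and identifies the operator $B$ between these groups with $d$. Composing the projection to the second summand of (\ref{good}) with the periodicity map $HC_{-1}\to HC_{-3}$, we obtain a homomorphism
$$\rho_V\colon K_0(X_A\on V)\to H^3_V(\cO_X)\otimes\fm_A.$$
It is natural in $V$ and $A$, and it kills constant classes. We write $\rho=\rho_X$.

\begin{lem}\label{rholem}
The image of $\rho$ is $H^3(\cO_X)\otimes N_A$. Moreover, the rule $[Z]\mapsto\rho(\cO_Z)$ defines a homomorphism on $Z^2(X)(A)$, natural in $A$.
\end{lem}
\begin{proof}
By Connes' exact sequence, the image of $\rho_V$ is the kernel of
$$(d\otimes1,\,1\otimes d)\colon H^3_V(\cO_X)\otimes\fm_A\to\big(H^3_V(\Omega^1_X)\otimes\fm_A\big)\oplus\big(H^3_V(\cO_X)\otimes\Omega^1_A\big).$$
For $V=X$ the first component vanishes by the Hodge to de Rham degeneration, which proves the first claim.

If $V$ is a closed point with regular parameters $y_1,y_2,y_3$, then $H^3_V(\cO_X)$ has a basis over the residue field consisting of the monomials in the $y_i$ with all exponents negative. The operator $\partial/\partial y_1$ is injective on it, so $\rho_V=0$. Now, a class supported in dimension at most one whose localizations at $X^{(2)}$ are zero vanishes off a finite set, by continuity. So it comes from a class supported on that set, and $\rho$ kills it. This proves the second claim.
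\end{proof}

\subsubsection{The example}
Let $g=u^4+v^5+u^2v^3$ and $A=k[[u,v]]/(g_u,g_v)$, where the subscripts denote partial derivatives. Choose $N$ so that $A$ is a quotient of $A'=k[u,v]/(u,v)^N$.

\begin{theor}\label{artinth}
Assume that $H^1(\cO_X)=0$ and $H^3(\cO_X)\ne0$. Then there is a family of smooth curves $C\subset X_A$ whose cycle is not in the image of $Z^2(X)(A')$.
\end{theor}
\begin{proof}
The Euler derivation shows that $N_{A'}=0$. So by Lemma~\ref{rholem} it suffices to find $C$ with $\rho(\cO_C)\ne0$.

For the weights $5,4$ of $u,v$, the initial forms of $g_u$ and $g_v$ are $4u^3$ and $5v^4$. Hence the monomials $u^iv^j$ with $i\le2$ and $j\le3$ form a basis of $A$. In $A$ we have
$$g=g-\tfrac14ug_u-\tfrac15vg_v=-\tfrac1{10}u^2v^3\ne0,$$
while $dg=0$. Thus $N_A\ne0$, and Lemma~\ref{rholem} provides a vector bundle $E$ on $X_A$ with $\rho(E)\ne0$. All line bundles on $X_A$ are constant, so the rank $r$ of $E$ is at least two.

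The function $l\mapsto\rho(E(l))$ is a non-zero polynomial, because $[\cO(1)]-1$ is nilpotent in $K_0(X)$. After a twist we may therefore assume also that the closed fiber $E_0$ is globally generated and that $H^1(E_0)=0$. By \cite{Kl}, $r-1$ general sections of a globally generated bundle of rank $r$ on a threefold degenerate along a smooth curve, possibly empty. Lift such sections from $E_0$ to $E$, and let $C\subset X_A$ be their degeneracy scheme. The Hilbert--Burch complex
$$0\to\cO^{r-1}\to E\to\det E\to\det E\otimes\cO_C\to0$$
is exact on the closed fiber. Hence it is exact and $C$ is flat. Since $\det E$ is constant, $\rho(\det E\otimes\cO_C)=-\rho(E)\ne0$. Finally, $\det E\otimes\cO_C$ and $\cO_C$ are isomorphic at the points of $X^{(2)}$, so the proof of Lemma~\ref{rholem} shows that $\rho(\cO_C)\ne0$.
\end{proof}

\end{document}
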